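\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\begin{document}
\title{When the front speed has a closed form: the nonlinear diffusion equation with quartic and quintic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal front speed of $u_t=u_{xx}+u(1-u)(1+\alpha u+\beta u^2+\gamma u^3)$. Benguria and Depassier found the speed, and the criterion for nonlinear selection, when the coefficients lie on a special surface. We remove this restriction by means of an explicit convergent expansion about the cubic case, and we prove a converse to their result. Along any algebraic family of pushed fronts that starts at a cubic, either the family lies on their surface or the speed satisfies no algebraic differential equation. The same alternative holds for the threshold of nonlinear selection. Consequently, in every degree above three, neither the speed nor the threshold has a general formula in terms of algebraic or elementary functions and quadratures.
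\end{abstract}
\maketitle

\section{Introduction}

The invasion of an unstable state by a stable one, in ecology, chemistry or the theory of phase transitions, is commonly described by $u_t=u_{xx}+f(u)$. We take $f(0)=f(1)=0$ and $f>0$ in $(0,1)$, and choose units so that $f'(0)=1$. Localized disturbances then spread at the minimal speed $c^*\ge2$ of monotonic fronts \cite{AW}. The front is called pulled if $c^*=2$, and pushed, or strongly heteroclinic, if $c^*>2$. For the cubic $f=u(1-u)(1+\alpha u)$, Hadeler and Rothe \cite{HR} showed that it is pushed exactly when $\alpha>2$, and that then $c^*=\sqrt{\alpha/2}+\sqrt{2/\alpha}$. Benguria and Depassier \cite{BD} obtained an algebraic speed and an algebraic criterion for the quintic
\begin{equation}
f(u)=u(1-u)(1+\alpha u+\beta u^2+\gamma u^3), \label{quintic}
\end{equation}
provided $(\alpha,\beta,\gamma)$ lies on a certain surface $\Sigma$. Their polynomial ansatz fails for other coefficients, and they concluded that the speed cannot then be found analytically, in particular when the degree is even.

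Since then many exact fronts have been catalogued \cite{GK} and their minimality has been examined \cite{CG}. The speed has been characterized variationally \cite{BD96} and computed by series and by optimization \cite{Gor,BG}, and the transition from pulled to pushed fronts has been described in general terms \cite{AHS,WXZ}. The closest rigorous results on closed forms are those of Gasull and Giacomini \cite{GG} and Demina \cite{Dem}, on algebraic orbits and Liouvillian first integrals. They concern the profile for fixed $f$, and leave open whether the \emph{speed} may be a simple function of the coefficients when the profile is not known. Nonalgebraic bifurcation sets do occur for quadratic planar systems, where they even fail to be analytic \cite{DF,GGT}. The functions considered here are analytic, so that obstruction is absent.

Our aim is to treat the polynomials outside $\Sigma$. We give a recursion for the speed and for the selection threshold which assumes no relation among the coefficients. We then prove that, among algebraic families of quintics starting at a cubic, the relation of Ref.~\cite{BD} is necessary as well as sufficient for a closed form. We understand this term very broadly. A function of one variable is \emph{differentially algebraic} (DA) if it satisfies a nontrivial polynomial equation $F(s,y,y',\dots,y^{(r)})=0$. This class contains the algebraic, elementary and elliptic functions and the hypergeometric functions with fixed indices. It is closed under algebraic operations, integration, composition and inversion. The proof examines the denominators of Taylor coefficients, an idea due to Eisenstein and Hurwitz \cite{Hur} and developed in Refs.~\cite{SS,KR}.

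In Section II we formulate the problem and recall known facts. Section III gives the criterion for an arbitrary polynomial, and Section IV contains the main result, Theorem 2.

\section{Minimal Fronts of the Reaction Diffusion Equation}

Let $n\ge4$ and
\[
f(u)=u(1-u)g(u),\qquad g(u)=1+\alpha u+\beta_2u^2+\dots+\beta_{n-2}u^{n-2}.
\]
We write $\bb=(\beta_2,\dots,\beta_{n-2})$, which is $(\beta,\gamma)$ for the quintic. The coefficients range over the open convex set $\mathcal P$ on which $g>0$ in $[0,1]$. For a monotonic front $u(z)$, $z=x-ct$, the function $v(u)=-u_z$ satisfies
\begin{equation}
vv'-cv+f=0,\qquad v(0)=v(1)=0,\qquad v>0\ \text{in }(0,1). \label{v}
\end{equation}
We use the following facts \cite{AW,HR}. There is a solution exactly when $c\ge c^*$, and it is unique. The slope $a=v'(0)$ solves $a^2-ca+1=0$; it is the larger root if $c=c^*$ and the smaller one if $c>c^*$. Moreover
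\begin{equation}
c^*=\inf_\rho\ \sup_{0<u<1}\left(\rho'+f/\rho\right), \label{minmax}
\end{equation}
where $\rho\in C^1[0,1]$ is positive in $(0,1)$ and $\rho(0)=0<\rho'(0)$. Thus $c^*$ is nondecreasing in $f$ and homogeneous of degree $1/2$, and so it is continuous on $\mathcal P$.

As in Ref.~\cite{BD} we put $c=\lambda a$, so that $a=(\lambda-1)^{-1/2}$ and $c=\lambda/\sqrt{\lambda-1}$. A solution with $1<\lambda\le2$ is the minimal front, and it is pushed if $\lambda<2$. Setting $v=aw$ and $w=u(1-u)q$, we obtain
\begin{equation}
\mathcal E(q):=\lambda q-q\,[u(1-u)q]'-h=0,\qquad q(0)=1, \label{q}
\end{equation}
where $h=\sum h_ju^j=(\lambda-1)g$. The cubic front is $q=1$, $h=\lambda-1+2u$. The fronts of Ref.~\cite{BD} are $q=1+bu$, for which
\begin{equation}
h_1=2+(\lambda-3)b,\qquad h_2=5b-2b^2,\qquad h_3=3b^2. \label{Sigma}
\end{equation}
We denote by $\Sigma$ the set of $(\alpha,\beta,\gamma)$ so obtained with $b>-1$ and $1<\lambda\le2$. The last two equations can be solved for $b$ exactly when $(3h_2+2h_3)^2=75h_3$.

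We shall need the linearization of (\ref{q}) at a given $q$. Define $\lambda_1$, $\theta$ and $\Phi$ by
\begin{equation}
\lambda_1=\frac{\lambda}{q(1)},\qquad\theta=\lambda-\lambda_1,\qquad
\frac\lambda q=\lambda(1-u)+\lambda_1u+u(1-u)\Phi',\qquad\Phi(0)=0. \label{Phi}
\end{equation}
Then
\begin{equation}
\mathcal E'(q)\zeta=\lambda\zeta-2(1-2u)q\zeta-u(1-u)(q\zeta)'=e^{\Phi}\LL_\theta(e^{-\Phi}q\zeta), \label{lin}
\end{equation}
where $\LL_\theta y=[(\lambda-2)(1-u)+(\lambda_1+2)u]\,y-u(1-u)y'$. On monomials,
\begin{equation}
\LL_\theta u^j=(\lambda-2-j)u^j+(j+4-\theta)u^{j+1}. \label{L}
\end{equation}
Finally, (\ref{q}) evaluated at $u=1$ gives
\begin{equation}
\lambda^2(1+\lambda_1)=\lambda_1^2(\lambda-1)\,g(1). \label{end}
\end{equation}

\section{The Criterion for an Arbitrary Polynomial}

We regard $\lambda,h_2,h_3,\dots$ as given, and $q$ and $h_1$ as unknown. Give $h_j$ the weight $j-1$, and write $q=1+\sum_{i\ge1}q_i$ and $h_1=H=2+\sum_{i\ge1}H_i$, where $q_i$ and $H_i$ have weight $i$. Equation (\ref{q}) becomes
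\begin{equation}
\LL_0q_i=H_iu+h_{i+1}u^{i+1}+\sum_{j=1}^{i-1}q_j\,[u(1-u)q_{i-j}]',\qquad q_i(0)=0. \label{rec}
\end{equation}
By (\ref{L}) there is exactly one solution with $q_i$ a polynomial in $u$, and $\deg q_i\le i$. Indeed, the terms in $u^{i+1},\dots,u^2$ determine the coefficients of $q_i$ from the top down, with divisions by $i+4,\dots,5$. The term in $u$ then gives $H_i$. Hence $q_i$ and $H_i$ are polynomials in $\lambda,h_2,h_3,\dots$ with rational coefficients, and \emph{no prime larger than $i+4$ occurs in their denominators}. The first terms are
\begin{equation}
H=2+(\lambda-3)\left[\frac{h_2}5+\frac{(4-\lambda)h_3}{30}+\frac{\lambda h_2^2}{250}+\dots\right].
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{There are an open convex set $\Omega\ni0$ and a concave real analytic function $\alpha_c$ on $\Omega$ such that the front is pulled if and only if $\bb\in\Omega$ and $\alpha\le\alpha_c(\bb)$. The pushed part of $\mathcal P$ is open and connected, and $c^*$ is analytic on it. The series $H$ converges for $1<\lambda<3$ and small $h_2,h_3,\dots$. Near any cubic with $\alpha\ge2$, the pushed front has speed $\lambda/\sqrt{\lambda-1}$, where $\lambda$ is the root near $1+2/\alpha$ of}
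\begin{equation}
(\lambda-1)\alpha=H\big(\lambda,(\lambda-1)\bb\big). \label{speed}
\end{equation}
\emph{Near $\bb=0$ one has $\alpha_c(\bb)=H(2,\bb)$.}

\medskip
\noindent\emph{Proof.} We use standard shooting and comparison arguments. Let $1<\lambda<3$. At $u=0$ and $u=1$, (\ref{q}) is a Briot--Bouquet equation \cite{Hille}, with exponents $\lambda-2$ and $-2-\lambda_1$. Neither is a positive integer. So each endpoint carries a unique positive analytic solution, which depends analytically on the parameters. When the exponent is negative, no other solution has the same limit. The solution leaving $u=1$ stays positive in $(0,1)$, since $(v^2)'<0$ wherever $cv<f$. Let $\mathcal M$ be the set of $(\lambda,\alpha,\bb)$ for which the two solutions agree at a small $u_0>0$. It is relatively closed, and it contains all the pushed fronts.

At a point of $\mathcal M$ let $W=\exp(-c\int_{u_0}^udu/v)$, which is of order $u^{-\lambda}$ at $0$ and vanishes at $1$. Varying (\ref{v}) gives $(Wv\,\delta v)'=W(v\,\delta c-\delta f)$. If $Wv\,\delta v\to0$ at $u=0$, the variation of the mismatch at $u_0$ is therefore a nonzero multiple of
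\begin{equation}
\int_0^1W\,(v\,\delta c-\delta f)\,du, \label{mel}
\end{equation}
the familiar first order formula \cite{PCGO}. If only $\alpha$ varies, then $v\,\delta v=O(u^3)$ and (\ref{mel}) is nonzero. So $\mathcal M$ is locally an analytic graph $\alpha=A(\lambda,\bb)$. If only $c$ varies and $\lambda<2$, then $v\,\delta v=O(u^2)$ and (\ref{mel}) is again nonzero. So $c^*$ is analytic on the pushed set.

At a cubic, the Taylor coefficients of $q$ and $h_1$ along $\mathcal M$ solve (\ref{rec}). Suppose $\LL_0\phi=Cu$, with $\phi$ analytic on $[0,1]$ and $\phi(0)=0$. Then $C=0$ by (\ref{mel}), and $\phi$ is a multiple of $u^{\lambda-2}(1-u)^{-\lambda-2}$, hence zero. These Taylor coefficients are therefore the polynomials found above, which proves the convergence and (\ref{speed}).

If $v_1,v_2$ are fronts of speed 2 for $f_1,f_2$, then $\rho=(tv_1^2+(1-t)v_2^2)^{1/2}$ satisfies $\rho\rho'+tf_1+(1-t)f_2\le2\rho$. By (\ref{minmax}) the pulled set is convex. Let $\Omega$ be its projection on the $\bb$ variables. Increasing $\alpha$ keeps a pushed front pushed. For $\bb$ bounded and $\alpha$ large we have $g\ge1+3u$, so the front is pushed. Hence the pushed set is connected, and for $\bb\in\Omega$ there is a largest pulled value $\alpha_c(\bb)$, concave in $\bb$. The point $(2,\alpha_c(\bb),\bb)$ lies in $\mathcal M$, as a limit of pushed fronts. The nearby points with $\alpha=A(2,\bb)$ are pulled, so $\Omega$ is open. Then $\alpha_c$ is continuous, and it coincides locally with $A(2,\cdot)$. $\square$

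\medskip
The recursion thus determines $\alpha_c$ on all of $\Omega$, by analytic continuation. For the quintic, up to terms of weight four and higher,
\begin{equation}
\alpha_c=2-\frac\beta5-\frac\gamma{15}-\frac{\beta^2}{125}-\frac{11\beta\gamma}{1125}-\frac{\beta^3}{9375}+\dots \label{ac}
\end{equation}
On the parabola $\beta=5b-2b^2$, $\gamma=3b^2$, the terms in $b^2$ and $b^3$ cancel, in agreement with the value $\alpha_c=2-b$ given by (\ref{Sigma}).

\section{Necessity of the Special Relation}

\noindent\textbf{Theorem 2.} \emph{In (\ref{quintic}) let $\beta(s)$ and $\gamma(s)$ be real algebraic functions, continuous for small $s\ge0$, with $\beta(0)=\gamma(0)=0$.}

\emph{(a) The threshold $\alpha_c(\beta(s),\gamma(s))$ is DA if and only if $(3\beta+2\gamma)^2=75\gamma$ identically.}

\emph{(b) Let $\alpha(s)$ also be real, algebraic and continuous, with $\alpha(0)\ge2$, and let the front be pushed for small $s>0$. Then $c^*(s)$ is DA if and only if the family lies on $\Sigma$.}

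\medskip
For example, the threshold $\alpha_c(\beta,0)$ of the quartic $u(1-u)(1+\alpha u+\beta u^2)$ is not DA. Neither is its speed as a function of $\beta$, for any fixed $\alpha>2$.

Sufficiency is the result of Ref.~\cite{BD}: by (\ref{Sigma}), both functions are algebraic on $\Sigma$. Necessity rests on the factor $j+4-\theta$ in (\ref{L}). When $j+4$ is a prime $p$, it produces the series $1/(p-\theta)=\sum\theta^i/p^{i+1}$, whose denominators grow too fast for a DA function. We must show that outside $\Sigma$ this factor cannot cancel completely.

\subsection{Denominators of differentially algebraic series}

Let $K\subset\mathbb C$ be a finite Galois extension of a purely transcendental field $K_0=\mathbb Q(t_1,\dots,t_r)$. On $\mathbb Z[t_1,\dots,t_r]$ let $\val$ be the least exponent of $p$ among the coefficients. Extend it to a valuation of $K$, with valuation ring $\OO$. The words ``for large $p$'' will always include every choice of this extension. For large $p$ the extension is unramified, so $p$ generates the maximal ideal of $\OO$, and any finitely many prescribed nonzero elements of $K$ are units. A series in $\eps$ is \emph{integral below order $M$} if its coefficients of $\eps^i$, $i<M$, lie in $\OO$ (or in $\OO[u]$).

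\medskip
\noindent\textbf{Lemma 1.} \emph{The coefficients of a DA series $y=\sum y_i\eps^i$ lie in such a field $K$. If $y$ is algebraic, it is integral for large $p$. In general, for each $M$ there is a $C$ with the following property for large $p$: if $y$ is integral below order $p/2$, then $p^Cy$ is integral below order $Mp$.}

\medskip
\noindent\emph{Proof.} We use the recursion of Hurwitz. Let $\vartheta=\eps\,d/d\eps$, and take an equation $F(\eps,y,\vartheta y,\dots)=0$ of least degree in the $\vartheta^jy$ among those of its order. The partial derivatives $F_j=\partial F/\partial(\vartheta^jy)$ do not all vanish at $y$. Let $l$ be their least order in $\eps$, and put $D(i)=\sum_ji^j[\eps^l]F_j$, a nonzero polynomial. Here $[\eps^l]$ extracts a coefficient, and $y_{<i}$ will denote truncation below order $i$. Taylor's formula gives, for $i>l$,
\[
D(i)\,y_i=-[\eps^{i+l}]\,F(\eps,y_{<i},\vartheta y_{<i},\dots).
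\]
This proves the first assertion. It also proves the second (Eisenstein's theorem), since $D$ is constant for an equation of order zero.

Let $p$ be large and $p/2\le i<Mp$. After multiplication by a fixed denominator, the norm of $D(i)$ to $K_0$ is a nonzero polynomial with integer coefficients bounded by a fixed power of $p$. So $\val D(i)$ is bounded independently of $p$. It is positive for at most $\deg D$ out of any $p$ consecutive $i$.

Let $B(i)\ge0$ be the least exponent for which $p^{B(i)}y_j\in\OO$ for all $j\le i$. Each monomial on the right of the recursion has at most $\deg F$ factors, with indices summing to at most $i+l$. If two factors are not integral, all its indices are at most $i+l-p/2\le i-p/3$. Hence
\[
B(i)\le\max\{B(i-1),\,(\deg F)\,B(i-p/3)\}+\val D(i).
\]
Induction over the at most $3M$ blocks of length $p/3$ bounds $B$ independently of $p$. $\square$

\subsection{The first denominator}

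From now on we suppose that the relation in Theorem 2 fails and that the function in question is DA. We put $s$ equal to a suitable power of $\eps$. Then $\alpha,\beta,\gamma$ and $\lambda$ are power series in $\eps$, with $\lambda_0=\lambda(0)\in(1,2]$. One of them, which we call the \emph{unknown}, is DA, and the others are algebraic. In case (a) we have $\lambda=2$ and the unknown is $\alpha$. In case (b) the unknown is $\lambda$, defined by (\ref{speed}).

By uniqueness in (\ref{rec}), the identity $(3h_2+2h_3)^2=75h_3$ would give $q=1+bu$. So this identity fails, and in particular $h_2,h_3$ are not both zero. Replacing $\eps$ by $\eps^2$ if necessary, we find an integer $\omega\ge1$ such that, with $\delta=\eps^\omega$,
\[
h_2=\tfrac52Q_1\delta+O(\eps\delta),\qquad h_3=3Q_2\delta^2+O(\eps\delta^2),\qquad(Q_1,Q_2)\ne(0,0).
\]
The rest of the argument is formal, so we may rescale $\eps$ by a complex number to have $Q_1=0$ or $Q_1=2$. We choose $K$ to contain all the coefficients, with $t_1=\lambda_0$ if $\lambda_0$ is transcendental.

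We record three facts. First, (\ref{rec}) gives
\begin{equation}
\deg_u[\eps^i]q\le i/\omega,\qquad\theta=\tfrac12\lambda_0Q_1\delta+O(\eps\delta). \label{deg}
\end{equation}
Second, for large $p$ the series $\lambda$, $h$ and $q$ are integral below order
\[
N=\omega(p-4).
\]
Indeed, only weights $i\le p-5$ contribute below that order, and solving (\ref{speed}) requires division only by the unit $\alpha(0)$.

Third, \emph{if $\lambda_1$ is an affine function of $\lambda$ with constant coefficients, then the unknown is algebraic}. In case (a) this is clear from (\ref{end}). In case (b), (\ref{end}) becomes a polynomial equation for $\lambda$. If it were trivial, the values $\lambda=0$ and $\lambda=1$ would force $\lambda_1=-\lambda$, which is false at $\eps=0$.

Now let $U=\delta u$. By (\ref{deg}), $V=-\delta^2w=U(U-\delta)q$ is a power series $\sum V_k(U)\eps^k$. Integrating $ww'=\lambda w-u(1-u)h$ gives
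\begin{equation}
V^2=P-2\lambda\delta\int_0^UV\,dU,\qquad
P=2\int_0^UU(U-\delta)\Big(\delta h_0+h_1U+\frac{h_2}\delta U^2+\frac{h_3}{\delta^2}U^3\Big)dU. \label{outer}
\end{equation}
In particular $V_0=U^2\sqrt Q$, where $Q=1+Q_1U+Q_2U^2$.

\medskip
\noindent\textbf{Lemma 2.} \emph{There are $k\ge0$ and a set $\mathcal S$, consisting of all primes or of those in one nonzero class modulo 5, such that $[U^{p-1}]V_k$ is a unit for large $p\in\mathcal S$. If $Q_1=0$, then $k=0$ and $\mathcal S$ consists of all primes.}

\medskip
\noindent\emph{Proof.} Congruences in this proof are modulo $p$. We have $Q^{-p/2}\equiv1+O(U^p)$, so $\sqrt Q$ agrees with the polynomial $Q^{(p+1)/2}$ below degree $p$. If $Q_2\ne0$, expanding this polynomial from its top degree $p+1$ gives
\[
[U^{p-1}]V_0\equiv[U^{p-3}]Q^{(p+1)/2}\equiv-\tfrac1{128}\,Q_2^{(p-7)/2}(Q_1^2-4Q_2)(5Q_1^2-4Q_2).
\]
Thus $k=0$ will do, unless $Q_1=2$ and $Q_2\in\{0,1,5\}$.

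Suppose $Q_1=2$ and $Q_2=0$ or $5$. Then $\int_0^UV_0\,dU=AQ^{3/2}-A(0)$, where respectively
\[
A=\frac{U^2}7-\frac{2U}{35}+\frac2{105},\qquad A=\frac U{20}-\frac1{60}.
\]
Taking the square root in (\ref{outer}), with coefficients that are Laurent series in $U$, we find
\[
V_\omega=[\eps^\omega]\sqrt P-\lambda_0\,U^{-2}\big(AQ-A(0)Q^{-1/2}\big).
\]
Both $V_\omega$ and the last term are regular at $U=0$. Hence $[\eps^\omega]\sqrt P$ is a polynomial times $Q^{1/2-\omega}$. Since $Q$ has simple roots, the usual reduction formulas write it as $B_0Q^{-1/2}$, with $B_0$ constant, plus the derivative of a polynomial times $Q^{3/2-\omega}$. The derivative contributes a multiple of $p$ to the coefficient of $U^{p-1}$. From $Q^{-1/2}\equiv Q^{(p-1)/2}(1-U^p+O(U^{2p}))$ we get $[U^{p-1}]Q^{-1/2}\equiv Q_2^{(p-1)/2}$ and $[U^{p+1}]Q^{-1/2}\equiv1$. Therefore
\[
[U^{p-1}]V_\omega\equiv B_0Q_2^{(p-1)/2}+\lambda_0A(0).
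\]
If $Q_2=0$ this is a unit. If $Q_2=5$ it is $\lambda_0A(0)+B_0$ for primes of the form $5j+1$, and $\lambda_0A(0)-B_0$ for primes of the form $5j+2$. At least one of these two numbers is nonzero. So $k=\omega$ will do.

Suppose finally that $Q=(1+U)^2$. Define $b=O(\delta)$ by $h_2=5b-2b^2$. By hypothesis $(h_3-3b^2)/\delta^2=\eta\eps^k+\dots$, with $\eta\ne0$ and $k\ge1$. Replacing $h_3$ by $3b^2$ at fixed $\lambda,h_2$ turns $q$ into $1+bu$, and $V$ into a cubic polynomial $V^*$ in $U$. It changes each monomial of weight $i$ by $O(\delta^i\eps^k)$. So $V-V^*=O(\eps^k)$, and $h_1$ changes by $O(\delta^2\eps^k)$. Subtracting the two versions of (\ref{outer}) gives $2V_0(V_k-V_k^*)=\eta U^6/3$. Hence $V_k=V_k^*+\eta U^4/[6(1+U)]$, and $[U^{p-1}]V_k=\eta/6$. $\square$

\medskip
For $p>6$ the differential equation gives
\[
p\,[u^p]w^2=2\lambda\,[u^{p-1}]w=-2\lambda\,\delta^{p-3}\,[U^{p-1}]V.
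\]
Consequently, for large $p\in\mathcal S$,
\begin{equation}
[u^p]w^2\ \text{is not integral below order }N+\omega+k+1. \label{first}
\end{equation}

\subsection{Propagation of the denominator}

Fix a large integer $J$, and let $p\in\mathcal S$ be large in terms of $J$. By Lemma 1, $p^C\lambda$ and $p^Ch$ are integral below order $2\omega p$, with $C$ independent of $J$ and $p$. If the unknown is algebraic, and in particular if $\theta=0$, we take $C=0$.

Write $q=q_{<N}+\eps^N\zeta$, $\lambda=\lambda_{<N}+\eps^N\lambda^\sharp$ and $h=h_{<N}+\eps^Nh^\sharp$. From here on $X\equiv Y$ means that $X-Y$ is integral below order $J$. The truncations are integral and $N>J$. So (\ref{q}) and (\ref{lin}) give $\LL_\theta y\equiv R$, where $y=e^{-\Phi}q\zeta$ and $R=e^{-\Phi}(h^\sharp-\lambda^\sharp q)$. For the coefficients of $u^j$ this reads
\begin{equation}
(\lambda-2-j)\,y_j+(j+3-\theta)\,y_{j-1}\equiv R_j,\qquad y_0=0. \label{chain}
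\end{equation}
Modulo $\eps^J$ the degrees of $e^{\pm\Phi}$, $R$ and $y$ are at most $J$, $J+3$ and $p-4+J$. Also $p^CR\equiv0$. For $1\le j\le p-3+J$, the factor $j+3-\theta$ is a unit except when $j=p-3$. Reading (\ref{chain}) downwards, we get $y_j\equiv0$ for $j\ge p-3$, and then
\[
y_{p-4}=\frac r{p-\theta}\pmod{\eps^J},\qquad r\in\OO_J:=\OO[\eps]/(\eps^J).
\]
Continuing downwards, each $y_j$ with $j\ge J+3$ is congruent to an integral multiple of $y_{p-4}$.

In the local ring $\OO_J/(p-\theta)$ we have $p=\theta$, so the maximal ideal is generated by $\eps$. Each element $X$ is thus a unit times $\eps^{\nu(X)}$, with $0\le\nu(X)\le J$. The inequality $\nu(X)\ge i$ means that $X/(p-\theta)$ is integral below order $i$. We have $\nu(XY)=\min\{J,\nu(X)+\nu(Y)\}$. For a fixed series $X$ and large $p$, $\nu(X)=\min\{J,\ord X\}$, where $\ord$ is the order in $\eps$. In particular $\nu(p)=\min\{J,\ord\theta\}$.

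Below order $N+J$, the series $[u^p]w^2$ differs from an integral one by $2\eps^N[u^p]\,u^2(1-u)^2e^\Phi y$. This involves only the $y_j$ with $j\ge p-4-J$. So (\ref{first}) implies
\begin{equation}
d:=\nu(r)\le\omega+k. \label{d}
\end{equation}
On the other hand, eliminating $y_1,y_2,\dots$ from (\ref{chain}) upwards gives
\[
p^C(\lambda-3)(\lambda-4)\cdots(\lambda-p+2)\,y_{p-4}\equiv0.
\]
At most one of the factors $\lambda-j$ is not a unit. Together with (\ref{d}), this shows that there is an integer $m$ such that
\begin{equation}
3\le m\le p-2,\qquad\nu(\lambda-m)\ge J-C_1, \label{m}
\end{equation}
where $C_1$ is independent of $J$ and $p$. The integer $m$ is fixed by the condition $\lambda_0-m\in p\OO$.

If $\lambda_0=2$ there is no such integer. This proves part (a), and part (b) when $\alpha(0)=2$.

\subsection{The remaining resonance}

Let $1<\lambda_0<2$. We claim that (\ref{m}) forces
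\begin{equation}
\lambda=\lambda_0+\kappa\theta,\qquad m=\lambda_0+\kappa p, \label{res}
\end{equation}
where $\kappa$ lies in a fixed finite set of rational numbers in $(0,1)$.

If $\theta=0$, then $\nu(\lambda-m)=\nu(\lambda-\lambda_0)$. Since $J$ is arbitrary, $\lambda$ is constant. By (\ref{deg}) we have $Q_1=0$, so $\mathcal S$ contains all primes. Thus $\lambda_0$ is congruent to a rational integer for all large $p$. This excludes $\lambda_0=t_1$, and by Kronecker's theorem an algebraic number with this property is rational. We take $\kappa=(m-\lambda_0)/p$, whose denominator divides that of $\lambda_0$.

If $\theta\ne0$, then $\lambda=\Lambda(\theta)$ for some $\Lambda\in K[[x]]$. Otherwise $\lambda$ would be a polynomial in $\theta$ plus a series $\psi$ whose order is not a multiple of $\ord\theta$. Modulo $p-\theta$ the polynomial becomes a constant, and $\nu$ of a constant is $J$ or a multiple of $\ord\theta$. Then $\nu(\lambda-m)\le\ord\psi$, contrary to (\ref{m}).

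We now apply (\ref{m}) to all the conjugate valuations. For $\sigma\in\mathrm{Gal}(K/K_0)$ we obtain integers $0<m_\sigma<p$ such that, for each $j$ and large $p\in\mathcal S$,
\[
\val\big(\sigma\Lambda_{<j}(p)-m_\sigma\big)\ge j.
\]
Let $G_i\in K_0[[x]]$ and $M_i\in\mathbb Z$ be the $i$th elementary symmetric functions of the $\sigma\Lambda$ and of the $m_\sigma$. Then $(G_i)_{<j}(p)-M_i$ is divisible by $p^j$. Take $j=i+1$. After multiplication by a fixed denominator, this difference is a polynomial in $t_1,\dots,t_r$ with integer coefficients of size $O(p^i)$, so it vanishes. Taking larger $j$ then shows that $G_i$ has no terms of degree above $i$. Since $G_i(p)=M_i$ for infinitely many $p$, we have $G_i\in\mathbb Q[x]$.

Therefore $\prod_\sigma(X-\sigma\Lambda(x))$ belongs to $\mathbb Q[x,X]$, and all its roots are integers when $x=p$ is large in $\mathcal S$. We use the quantitative form of Hilbert's irreducibility theorem \cite{Serre}: an irreducible polynomial in $\mathbb Q[x,X]$, of degree at least two in $X$, has a rational root for only $O(L^{1/2}\log L)$ integers $1\le x\le L$. The set $\mathcal S$ has more elements than this, so all the irreducible factors are linear in $X$. Hence $\Lambda\in\mathbb Q[x]$ and $\Lambda(p)=m$. The bounds $3\le m\le p-2$ now give (\ref{res}) with $0<\kappa<1$.

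In both cases $\lambda_1=\lambda-\theta$ is an affine function of $\lambda$. So $\lambda$, $\theta$, $h$ and $q(1)$ are algebraic, and they are integral to all orders for large $p$. With $m'=p-m$, (\ref{res}) gives
\begin{equation}
m-\lambda=\kappa\,(p-\theta),\qquad m'+\lambda_1=(1-\kappa)(p-\theta), \label{res2}
\end{equation}
where $\kappa$ and $1-\kappa$ are units. Here the denominator does cancel in the linear approximation. We show that it returns in the quadratic terms.

Let $y_*=u^{m-2}(1-u)^{m'-2}$, of degree $p-4$. By (\ref{res2}),
\[
\LL_\theta y_*=[(\lambda-m)(1-u)+(\lambda_1+m')u]\,y_*
\]
is divisible by $p-\theta$. Since now $R\equiv0$, the downward recursion (\ref{chain}) gives $y\equiv Ty_*$, where $T=\eps^d\rho_0/(p-\theta)$ and $\rho_0$ is a unit of $\OO_J$. We can therefore write
\[
q=\tilde q+\eps^N\tilde\zeta,\qquad\tilde\zeta=Ty_*e^\Phi/q\pmod{\eps^J},
\]
where $\tilde q$ is integral, obeys the degree bound (\ref{deg}), and has $\tilde q(0)=1$ and $\tilde q(1)=q(1)$. Below order $N+J$ this formula defines $\tilde q$. From that order on we give $\tilde q$ the coefficients of $u\,q(1)$.

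Let $\tilde\Phi$ be defined by (\ref{Phi}) with $\tilde q$ in place of $q$, and let $E=\mathcal E(\tilde q)$. The exact equation is
\begin{equation}
E+\eps^N\mathcal E'(\tilde q)\tilde\zeta=\eps^{2N}\tilde\zeta\,[u(1-u)\tilde\zeta]'. \label{exact}
\end{equation}
Thus $E$ is integral and of order at least $N+d$. With $(x)_j=x(x+1)\cdots(x+j-1)$, define a $K[[\eps]]$-linear functional by $\ell(u^j)=(2-\lambda)_j/(4-\theta)_j$. It annihilates the range of $\LL_\theta$, by (\ref{L}). Vandermonde's identity gives
\begin{equation}
\ell\big(u^i(1-u)^j\big)=\frac{(2-\lambda)_i\,(2+\lambda_1)_j}{(4-\theta)_{i+j}}. \label{beta}
\end{equation}
By (\ref{lin}) we have $2\tilde\zeta[u(1-u)\tilde\zeta]'=\lambda\tilde\zeta^2/\tilde q-\mathcal E'(\tilde q)(\tilde\zeta^2/\tilde q)$. Multiplying (\ref{exact}) by $e^{-\tilde\Phi}$ and applying $\ell$, we obtain
\[
I:=\ell(e^{-\tilde\Phi}E)=\tfrac12\lambda\,\eps^{2N}T^2\,\ell\big(y_*^2\,e^\Phi/q^3\big)\pmod{\eps^{2N+J}}.
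\]
In the expression (\ref{beta}) for $\ell(y_*^2)$, the only factors that are not units are $m-\lambda$ and $m'+\lambda_1$ in the numerator, and $p-\theta$ in the denominator. So $\ell(y_*^2)$ is a unit times $p-\theta$. For $i\le J$, the ratio $\ell(u^iy_*^2)/\ell(y_*^2)=(2m-2-\lambda)_i/(2p-4-\theta)_i$ is integral, apart from one factor $1/(2p-\theta)$ when $i\ge5$. The coefficient of $u^i$ in $e^\Phi/q^3$ is $O(\delta^i)$, and it is 1 for $i=0$. Hence
\begin{equation}
I=\frac{\eps^{2N+2d}}{p-\theta}\left(\rho_1+\frac{\delta^5\rho_2}{2p-\theta}\right)\pmod{\eps^{2N+J}}, \label{I}
\end{equation}
with $\rho_1$ a unit and $\rho_2$ integral.

We compare this with the definition of $I$. The series $\tilde\Phi'$ is integral, $\tilde\Phi=O(\delta^2)$, and $[\eps^i]\tilde\Phi$ has degree at most $i/\omega-1$. So $e^{-\tilde\Phi}$ is integral below order $\omega p$, and $p\,e^{-\tilde\Phi}$ is integral below order $2\omega p$. The polynomial $[\eps^i]e^{-\tilde\Phi}E$ has degree at most $i/\omega+1$. By (\ref{res2}), $\ell(u^j)$ is integral for $j\le2p-4$, and $(2p-\theta)\ell(u^j)$ is integral for $j\le3p-4$.

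If $Q_1=0$, then $k=0$, and $N+d\le\omega(p-3)$ by (\ref{d}). The coefficient of $\eps^{2N+2d}$ in $I$ then involves $e^{-\tilde\Phi}$ only up to order $\omega(p-3)$, and $\ell(u^j)$ only for $j\le2p-5$. It is therefore integral, whereas (\ref{I}) gives it the valuation $-1$.

If $Q_1=2$, then $\nu(p)=\nu(2p-\theta)=\omega$. The bounds above show that $p(2p-\theta)I$ is integral below order $2N+J$. By (\ref{I}) this means that
\[
\nu\Big(\eps^{2d}\,p\,\big[(2p-\theta)\rho_1+\delta^5\rho_2\big]\Big)=J.
\]
The left side is at most $2d+2\omega\le4\omega+2k$, which is less than $J$ for large $J$. Both cases are contradictory, and Theorem 2 is proved. $\square$

\subsection{Polynomials of any degree}

The theorem has consequences far from the cubics, and in all higher degrees.

\medskip
\noindent\textbf{Corollary.} \emph{Let $n\ge4$. For almost every point $X$ of the pushed set and almost every direction $\xi$, the function $s\mapsto c^*(X+s\xi)$ is not DA. The same holds for $\alpha_c$ on $\Omega$. In particular, neither function has a closed form on any nonempty open set, and the pulled set cannot be described by finitely many polynomial inequalities in the coefficients.}

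\medskip
\noindent\emph{Proof.} The function $y(s)=c^*(X+s\xi)$ is DA exactly when, for some $M$, the Wronskian of the monomials of degree at most $M$ in $s,y,\dots,y^{(M)}$ vanishes identically. By Theorem 1, the Taylor coefficients of this Wronskian at $s=0$ are analytic functions of $(X,\xi)$ on a connected open set. They do not all vanish for the family $g=1+3u+su^2$, by Theorem 2(b), since $\Sigma$ contains no polynomial of degree exactly four. So each $M$ contributes a set of measure zero. For $\alpha_c$ we use Theorem 2(a) with $\beta=s$, $\gamma=0$. Finally, if the pulled set were semialgebraic, $\alpha_c$ would be algebraic along every line. $\square$

\section{Conclusion}

For every polynomial nonlinearity in $\mathcal P$, the transition from linear to nonlinear selection is governed by one concave analytic function. Its Taylor series, like that of the speed, follows from the recursion (\ref{rec}). The cubic formulas of Hadeler and Rothe have no general counterpart in any higher degree. Among the algebraic families of quintics that start at a cubic with $\alpha\ge2$, those on the surface of Benguria and Depassier are the only ones whose pushed speed or threshold is differentially algebraic.

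Our results concern the dependence on parameters, and say nothing about individual numerical values of the speed. They do not exclude formulas involving functions that are not DA, such as the Gamma function. The classification of the exceptional families remains open when the family does not reach a cubic with $\alpha\ge2$, or when the degree exceeds five.

\end{document}
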